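# Convergence of the inverse σ_{n/2}-curvature flow in dimensions two and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gursky and Streets introduced the inverse Gauss curvature flow on surfaces and its analogue in even dimensions. We prove that the flow exists for all time and converges smoothly from every admissible metric on a closed surface, a closed four-manifold, or a closed locally conformally flat manifold of even dimension. We also determine the optimal exponential rate. The proof does not assume that a limit metric exists. In particular, it gives the flow proof of uniformization of the sphere that Gursky and Streets left open.

## 1. Introduction

Let $(M^n,g_0)$ be closed and connected, with $n=2k$. We assume throughout:

$$n\in\{2,4\},\quad\text{or } g_0 \text{ is locally conformally flat.}\tag{H}$$

Let $A_g$ be the Schouten tensor, with $A_g=\frac12K_gg$ when $n=2$. Call $g$ *admissible* if $g^{-1}A_g$ lies everywhere in the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We take $g_0$ admissible and put
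$$\mathcal C=\{u\in C^\infty(M): g=e^{-2u}g_0\text{ is admissible}\}.$$
In dimension four, a conformal class contains an admissible metric exactly when its Yamabe constant and $\int\sigma_2\,dV$ are positive [CGY1].

Write $\sigma=\sigma_k(g^{-1}A_g)$, and let $\bar\sigma$ be its average with respect to $g$. We study the flow
$$\partial_tu=1-\frac{\bar\sigma}{\sigma}.\tag{1}$$
It is the gradient flow of a functional $F$ recalled in §2. For $n=2$ it is the inverse Gauss curvature flow of [GS1], with the opposite sign convention for $u$, and $F$ is the normalized Liouville energy up to constants.

### Previous results

**Surfaces.** Gursky and Streets [GS1, Theorem 1.2] proved smooth convergence of the negative-curvature version of the flow. In positive curvature they proved long-time existence. Assuming that a round metric exists, they also proved weak convergence in a metric completion. They remarked that they could not use the flow to prove uniformization.

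If $K\,dA$ is regarded as a Kähler form, this flow is the one-dimensional case of the inverse Monge–Ampère flow of Collins–Hisamoto–Takahashi [CHT]. On Fano manifolds that admit a Kähler–Einstein metric, convergence in weak topologies was proved in [CHT] and by Chu–Darvas–Liu [CDL]. Recently Yao [Ya] proved smooth convergence and Klemyatin [Kl] proved exponential convergence. On the sphere, these results use the existence of the round metric.

**Dimensions $n\ge4$.** Gursky and Streets [GS2, GS3] developed the variational structure. They proved that $F$ is convex along (1) and that (1) does not increase lengths of curves, as long as solutions exist. I know of no earlier long-time existence or convergence theorem for (1) in these dimensions. In dimension four, stationary metrics exist by Chang–Gursky–Yang [CGY2]. Outside the conformal class of the sphere they are unique up to scaling, by [GS2]; see also He [He].

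### The result

Let $T(W)=\partial\sigma_k/\partial W$ be the Newton tensor, let $T_g=T(g^{-1}A_g)$, and set
$$\Box_g\phi=\sigma^{-1}\operatorname{div}_g(T_g\nabla\phi).$$

**Theorem.** *Assume* (H) *and let $u_0\in\mathcal C$.*

**(a)** *The solution of* (1) *starting at $u_0$ exists in $\mathcal C$ for all $t\geq0$. It converges in $C^\infty$ to some $u_\infty\in\mathcal C$. The metric $g_\infty=e^{-2u_\infty}g_0$ has constant $\sigma$, and $u_\infty$ minimizes $F$ on $\mathcal C$.*

**(b)** *Let $n+\lambda$ be the least eigenvalue of $-\Box_{g_\infty}$ greater than $n$. There are $\beta>\lambda$ and an element $\psi$ of the corresponding eigenspace such that*
$$\|u(t)-u_\infty-e^{-\lambda t}\psi\|_{C^l}\le C_le^{-\beta t}\qquad\text{for every }l.$$
*The rate is optimal: some solution with the same limit has $\psi\ne0$. In the conformal class of $\mathbb S^n$ we have $\lambda=n+2$. In particular, the optimal rate on $\mathbb S^2$ is $e^{-4t}$.*

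The new contributions are the following.

1. For $n\ge4$, both long-time existence and convergence are new. The main case is that of arbitrary admissible four-manifolds, with no symmetry, smallness or conformal flatness assumption.
2. No stationary metric is assumed to exist when $n=2$ or $4$. For $n=2$, every conformal class with $\chi>0$ contains a metric of positive curvature, obtained by solving a linear equation. So the flow proves uniformization in this case. For $n=4$, we recover the existence and uniqueness theorems above without using the geodesic equation.
3. Part (b) identifies the exact rate and leading term. It follows by linearization once exponential convergence is known.

The flow of [GS3] on manifolds of dimension $n\ge6$ that are not locally conformally flat is not treated here.

The main difficulty is a uniform $C^0$ bound. In dimension four it comes from two estimates. A scale-invariant derivative bound (Lemma 1) needs no control of the speed of the flow. A capacity inequality (Lemma 3) then shows that concentration costs too much energy.

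## 2. Preliminaries

Unless stated otherwise, derivatives and norms refer to $g_0$. Positive constants $c,C$ depend only on $g_0$ and $u_0$.

### Algebra

For a covector $\xi$ put $S(\xi)=\frac12|\xi|^2g_0-\xi\otimes\xi$, and define
$$W_u=A_{g_0}+\nabla^2u-S(du).$$
Then $\sigma=e^{nu}\sigma_k(W_u)$, and $u\in\mathcal C$ if and only if $W_u\in\Gamma_k$.

The eigenvalues of $S(\xi)$ are $\frac12|\xi|^2(-1,1,\dots,1)$. Since $n=2k$, this gives $S(\xi)\in\overline\Gamma_k$. Because $S$ is quadratic,
$$W_{(1-s)u+s\tilde u}=(1-s)W_u+sW_{\tilde u}+s(1-s)S(du-d\tilde u).\tag{2}$$
The cone $\Gamma_k$ is convex, so $\mathcal C$ is convex.

We use the following standard facts. On $\Gamma_k$ the function $\log\sigma_k$ is concave, and $a^{ij}=\partial\log\sigma_k/\partial W_{ij}$ is positive definite. Moreover,
$$a^{ij}W_{ij}=k,\qquad a^{ij}B_{ij}\ge0\ \ (B\in\overline\Gamma_k),\qquad \Lambda:=\sum_i a^{ii}\ge c\,\sigma_k(W)^{-1/k}.\tag{3}$$

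### Variational structure

The identities in this subsection come from [Vi, BV, GS1, GS3]. Under (H), the tensor $T_g$ is divergence free and $\kappa=\int\sigma\,dV_g>0$ is a conformal invariant. In particular,
$$\Box\phi=a^{ij}(\phi_{ij}+2u_i\phi_j-u_l\phi_l\delta_{ij}).$$
Let $V$ be the volume of $g$, and define
$$d\mu=\frac{dV_g}{V},\qquad d\nu=\frac{\sigma\,dV_g}{\kappa}=\frac{\sigma_k(W_u)\,dV_0}{\kappa},\qquad w=\frac{\bar\sigma}{\sigma}=\frac{d\mu}{d\nu}.$$
These objects and $\Box$ are unchanged when a constant is added to $u$. Under a variation $\delta u=\phi$,
$$\delta\nu=(\Box\phi)\,\nu,\qquad \delta\mu=-n\Big(\phi-\int\phi\,d\mu\Big)\mu.\tag{4}$$

For any smooth $u$, admissible or not, $\nu_u$ is a signed measure of total mass one. The functional $E(u)=\int_0^1\int u\,d\nu_{su}\,ds$ satisfies
$$dE_u(\phi)=\int\phi\,d\nu_u,\qquad d^2E_u(\phi,\phi)=-\frac1\kappa\int T(W_u)(d\phi,d\phi)\,dV_0.\tag{5}$$
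In particular, $E(u+c)=E(u)+c$. Put
$$F=-E-\frac1n\log V,\qquad R=\int(w-1)^2d\nu=\int w\,d\mu-1.$$
The flow is $u_t=1-w$. Along it, $E(u)$ is constant and $F'=-R$.

An admissible metric has $\mathrm{Ric}>0$ [GVW] and satisfies $T_g/\sigma\ge(n-1)\mathrm{Ric}^{-1}$. Andrews' Poincaré inequality therefore gives
$$Q(\phi):=\int\sigma^{-1}T_g(d\phi,d\phi)\,d\mu-n\operatorname{Var}_\mu(\phi)\ge0;\tag{6}$$
see [GS3, §4]. If equality holds for a nonconstant $\phi$, then $(M,g)$ is conformal to the round sphere. Indeed, the proof in [GS1, §6.1] then gives a nonconstant function with pure-trace Hessian, and Tashiro's theorem applies.

By (4), a solution $\phi$ of the linearized flow satisfies $\phi_t=w\Box\phi+nw(\phi-\int\phi\,d\mu)$. Integration by parts gives
$$\frac{d}{dt}\int\phi^2d\nu=-2Q(\phi).\tag{7}$$
Taking $\phi=u_t$ yields $R'=-2Q(w)\le0$.

### The normalized flow

Equation (1) is equivalent to the local parabolic equation $\hat u_\tau=-1/\sigma(\hat u)$, through $u=\hat u+t$ and $dt/d\tau=1/\bar\sigma(\hat u)$. Hence it has a unique smooth solution on a maximal interval $[0,t_*)$, depending smoothly on $u_0$.

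Set $v=u+\frac1n\log(V/\kappa)$. Then
$$\int e^{-nv}dV_0=\kappa,\qquad w=\frac{e^{-nv}}{\sigma_k(W_v)},\qquad v_t=1+R-w,\qquad \frac d{dt}E(v)=R\ge0.\tag{8}$$
With $L=w\Box$, the linearized equation for $u_t$ reads
$$(\partial_t-L)w=nw(w-1-R).\tag{9}$$

Choose $c_0>0$ with $A_{g_0}-c_0g_0\in\Gamma_k$. By (3),
$$\Box v=a^{ij}\big(W_v-A_{g_0}-S(dv)\big)_{ij}\le k-c_0\Lambda.$$
Therefore
$$(\partial_t-L)v\ge1+R-(k+1)w+c_0w\Lambda,\qquad \Lambda\ge c\,w^{1/k}e^{2v}.\tag{10}$$

## 3. Derivative estimates

The first lemma adapts S. Chen's test function [Ch]. The term $1$ in (10) supplies the required lower bound for $w$ at the maximum point.

**Lemma 1.** *Let $n\ge4$. There are $\varepsilon,C>0$ such that, for every $t_1<t_*$, with $m=\min_{M\times[0,t_1]}v$,*
$$|\nabla^2v|+|\nabla v|^2\le Ce^{-2m}e^{\varepsilon(v-m)}\qquad\text{on }M\times[0,t_1].$$

*Proof.* Write $W=W_v$. Since $\sigma_1(W)>0$,
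$$\Delta v\ge|\nabla v|^2-C.\tag{11}$$
Since $\sigma_2(W)>0$, we also have $|W|\le\operatorname{tr}W$. Thus, for a suitable $C_1$ and some $\varepsilon=\varepsilon(n)>0$, the function $H=\Delta v+|\nabla v|^2+C_1$ satisfies
$$H\ge1+|\nabla v|^2,\qquad|\nabla^2v|\le CH,\qquad|\nabla^2v|^2\ge2\varepsilon^2H^2-C.$$

Write the flow as $\log\sigma_k(W)+\log(1+R-v_t)=-nv$. Differentiate once and twice in space. Concavity of both terms on the left gives
$$a^{ij}\nabla_lW_{ij}-\frac{v_{tl}}w=-nv_l,\qquad a^{ij}\Delta W_{ij}-\frac{\Delta v_t}w\ge-n\Delta v.$$
Expanding $W$ and commuting derivatives,
$$\begin{aligned}
2v_la^{ij}\nabla_lW_{ij}&=\Box|\nabla v|^2-2a^{ij}v_{il}v_{jl}+O(\Lambda H),\\
a^{ij}\Delta W_{ij}&=\Box\Delta v+2a^{ij}v_{il}v_{jl}-\Lambda|\nabla^2v|^2+O(\Lambda H).
\end{aligned}$$
Adding these, we obtain
$$(\Box-w^{-1}\partial_t)H\ge\Lambda(2\varepsilon^2H^2-CH)-CH.$$

Consider a maximum point of $\log H-\varepsilon v$ on $M\times[0,t_1]$. If it lies at time zero, then $H\le C$ there. Otherwise $\nabla H/H=\varepsilon\nabla v$ at that point, so $a^{ij}H_iH_j/H^2\le\varepsilon^2\Lambda H$. Using (10),
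$$0\ge(\Box-w^{-1}\partial_t)(\log H-\varepsilon v)\ge\Lambda(\varepsilon^2H-C)+\frac\varepsilon w-C.$$
Hence either $H\le C$, or both $\Lambda H\le C$ and $w\ge c$. In the second case, (10) gives $H\le Ce^{-2v}$.

In every case the maximum of $He^{-\varepsilon v}$ is at most $C(1+e^{-2m})e^{-\varepsilon m}$. Since $m\le\min v(0)$, the lemma follows. ∎

**Proposition 2.** *If $|v|\le C_0$ on $[0,t_*)$, then $t_*=\infty$ and $\{u(t)\}$ lies in a $C^\infty$-compact subset of $\mathcal C$.*

*Proof.* We first bound $w$ below, as in [CHT, Kl]. By (9) and (10),
$$(\partial_t-L)\big(\log w+(n+1)v\big)\ge1-Cw.$$
At a space-time minimum of $\log w+(n+1)v$ at positive time, we get $w\ge1/C$. As $v$ is bounded, $w\ge c$ everywhere.

For the upper bound we use Tso's quotient trick. Put $z=v+C_0+1\in[1,2C_0+1]$. At a space-time maximum of $w/z$ at positive time,
$$nw\ge\frac{(\partial_t-L)w}{w}\ge\frac{(\partial_t-L)z}{z}\ge\frac{w(c_0\Lambda-k-1)}{z}.$$
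So $\Lambda\le C$ there, and (10) gives $w\le C$ there. Hence $w\le C$ everywhere.

It follows that $c\le\sigma_k(W_v)\le C$. If $n\ge4$, Lemma 1 bounds $v$ in $C^2$, so $W_v$ stays in a compact subset of $\Gamma_k$. If $n=2$, then $\Delta v$ is bounded and $L=w^2e^{2v}\Delta$. In both cases $L$ is uniformly elliptic with bounded coefficients.

Since $R\le R(0)$, the Krylov–Safonov estimate applied to (9) gives a uniform space-time Hölder bound for $w$. Apply the Evans–Krylov–Caffarelli estimate to $\sigma_k(W_v)=e^{-nv}/w$ on each time slice, or the Schauder estimate if $n=2$. This bounds $v(t)$ in $C^{2,\delta}$ for some $\delta>0$. As $v_t$ is bounded, interpolation makes $\nabla^2v$ Hölder continuous in time as well.

Differentiating $v_t=1+R-w$ in space removes $R(t)$, and parabolic Schauder estimates then bound all spatial derivatives. Finally, $v-u=E(v)-E(u_0)$ is bounded. This proves compactness, and hence $t_*=\infty$. ∎

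The next three sections bound $v$ in all cases of (H).

## 4. Four-manifolds not conformal to the sphere

Here $n=4$ and $T(W)=(\operatorname{tr}W)g_0-W$. We use Gursky's inequality [Gu]: a closed four-manifold with positive Yamabe constant has $\kappa\le4\pi^2$, with equality only if it is conformal to the round sphere.

Thus there is a unique $\alpha\in(0,2)$ with $\pi^2(3\alpha^2-\alpha^3)=\kappa$. Put $q(p)=p-p^2/2$ and
$$\theta=\frac{\int_0^\alpha p\,q(p)\,dp}{\int_0^\alpha q(p)\,dp}=1-\frac{3(2-\alpha)^2}{4(3-\alpha)}<1.$$

**Lemma 3 (capacity inequality).** *There are $r_0,C>0$, depending only on $g_0$, with the following property. If $u\in\mathcal C$ and $u\le0$ on a ball $B(x,r)$ with $r\le r_0$, then*
$$E(u)\le\theta\log(1/r)+C.$$

*Proof.* We compare $u$ with a function that models a rounded cone tip carrying all of the mass $\kappa$. This function need not be admissible.

*Step 1: the comparison function.* Take $2r_0$ smaller than the injectivity radius. Let $d$ be a fixed smooth nondecreasing function of $\operatorname{dist}(x,\cdot)$, equal to that distance on $B(x,r_0)$ and constant outside $B(x,2r_0)$. Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,-1]$ and $\chi'=\alpha$ on $[0,\infty)$. Set
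$$U=U_r=\chi(\log(d/r))\ge0.$$
This function is smooth. Write $p=\chi'$ and $p'=\chi''$, both evaluated at $\log(d/r)$, and write $q=q(p)$. Then $p'\ge0$ and $q\ge0$.

On $B(x,r_0)$ we have $\nabla^2d=d^{-1}(g_0-\nabla d\otimes\nabla d)+O(d)$. In an orthonormal frame whose first vector is radial, this gives
$$W_U=d^{-2}\operatorname{diag}(p'-q,q,q,q)+O(1).$$
Outside that ball, $W_U=O(1)$. These bounds are uniform in $x$ and $r$.

The diagonal matrix above has Newton tensor $d^{-2}\operatorname{diag}(3q,p'+q,p'+q,p'+q)\ge0$. Hence
$$T(W_U)\ge-Cg_0.\tag{12}$$
Its $\sigma_2$ equals $b:=3qp'd^{-4}$, which is nonnegative and vanishes outside $B(x,r)$.

Let $dy=(1+O(d^2))dV_0$ be Lebesgue measure in normal coordinates at $x$. Since $U$ vanishes on $B(x,r/e)$, we obtain
$$\kappa\,d\nu_U=b\,dy+\eta\,dV_0,\qquad|\eta|\le C(d+r)^{-2}.\tag{13}$$
By the choice of $\alpha$,
$$\int b\,dy=6\pi^2\int_0^\alpha q(p)\,dp=\kappa.$$
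The measure $\nu_U$ has total mass one, so $\int\eta\,dV_0=0$. Also $\|\eta\|_{L^{4/3}}\le C$, because $d^{-8/3}$ is integrable in dimension four.

*Step 2: its energy.* We have $-r\partial_rU_r=p$. By (5) and (13),
$$-r\frac d{dr}E(U_r)=\frac1\kappa\int p\,b\,dy+\frac1\kappa\int(p-\alpha)\eta\,dV_0=\theta+O(r^2).$$
Here we used that $p-\alpha$ vanishes outside $B(x,r)$ and that $|\eta|\le Cr^{-2}$. Integrating from $r$ to $r_0$ gives
$$E(U_r)\le\theta\log(1/r)+C.\tag{14}$$

*Step 3: comparison.* Put $\phi=u-U$. Then $\phi\le0$ on $B(x,r)$, so $\int\phi\,b\,dy\le0$. Since $\eta$ has mean zero, the Hölder and Poincaré inequalities give
$$\int\phi\,d\nu_U\le C\|\nabla\phi\|_{L^4}.$$

The map $T$ is linear, $T(W_u)>0$, and $T(S(\xi))(\xi,\xi)=\frac32|\xi|^4$. Hence (2) and (12) yield, for $0\le s\le1$,
$$T(W_{U+s\phi})(d\phi,d\phi)\ge-C|\nabla\phi|^2+\tfrac32s(1-s)|\nabla\phi|^4.$$
Taylor's formula and (5) now give
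$$\begin{aligned}
E(u)-E(U)&=\int\phi\,d\nu_U-\frac1\kappa\int_0^1(1-s)\int T(W_{U+s\phi})(d\phi,d\phi)\,dV_0\,ds\\
&\le C\|\nabla\phi\|_{L^4}+C\|\nabla\phi\|_{L^4}^2-c\|\nabla\phi\|_{L^4}^4\le C.
\end{aligned}$$
Together with (14), this proves the lemma. ∎

**Lower bound for $v$.** Fix $t_1<t_*$, and let $m=\min_{M\times[0,t_1]}v$ be attained at $(x,t)$. Lemma 1 gives
$$\big|\nabla e^{-\varepsilon(v-m)/2}\big|\le Ce^{-m}.$$
Thus $v(\cdot,t)\le m+1$ on $B(x,ce^m)$, where we choose $c$ small enough that $ce^m\le r_0$. Apply Lemma 3 to $v(t)-m-1$ and use (8):
$$E(v(0))\le E(v(t))\le m+1+\theta\log\frac1{ce^m}+C\le(1-\theta)m+C.$$
Since $\theta<1$, we get $m\ge-C$, independently of $t_1$.

**Upper bound for $v$.** As $v\ge-C$ and $\int e^{-4v}dV_0=\kappa$, a fixed sublevel set $\{v\le C'\}$ has volume at least $c$. Integrating (11) gives $\int|\nabla v|^2dV_0\le C$. The Poincaré inequality therefore bounds the mean of $v$. Since $\Delta v\ge-C$, Green's formula gives $\sup v\le C$.

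So Proposition 2 applies. All constants in §§3–4 are uniform when $u_0$ ranges over a compact subset of $\mathcal C$.

## 5. The locally conformally flat case, $n\geq4$

This case includes the conformal class of $\mathbb S^4$. We use the reflection method that Ye [Ye] applied to the Yamabe flow.

Since $\mathrm{Ric}>0$, the theorems of Myers and Kuiper show that $M$ has a finite cover conformal to $\mathbb S^n$. Lift the normalized flow to this cover and use the round metric as background. This changes $v$ by a fixed function. The lifted equation is
$$v_t=1+R(t)-1/\sigma(e^{-2v}g_{\mathbb S^n}).$$
With $R(t)$ regarded as given, it is local and invariant under conformal diffeomorphisms.

Choose any pole, with polar coordinates $(\rho,\omega)$, and put $s=\log\tan(\rho/2)$. Then
$$e^{-2v}g_{\mathbb S^n}=e^{-2f}(ds^2+g_{\mathbb S^{n-1}}),\qquad f=v+\log\cosh s.$$
We claim there is $s_0<0$, independent of the pole, such that
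$$f(s_0+h,\omega,t)\le f(s_0-h,\omega,t)\qquad\text{for all }h\ge0.\tag{15}$$

First consider $t=0$. Define $s_1$ by $\sinh s_1=\sup|\nabla v(0)|$. Then $f_s=\tanh s+v_\rho/\cosh s\le0$ for $s\le-s_1$. This proves (15) when $s_0+h\le-s_1$. In the remaining case $h\ge|s_0|-s_1$, and
$$\log\cosh(s_0-h)-\log\cosh(s_0+h)\ge2\min(h,|s_0|)-\log2\ge\operatorname{osc}v(0),$$
provided $|s_0|$ is large. So (15) holds at $t=0$.

The reflection $s\mapsto2s_0-s$ extends to a conformal diffeomorphism of $\mathbb S^n$. Pulling back by it gives a second smooth admissible solution $\tilde v$, and (15) says that $\tilde v\le v$ on the cap $\{s\le s_0\}$. The two solutions agree on the boundary of the cap. By convexity of $\mathcal C$, their difference solves a linear parabolic equation whose coefficients are bounded on compact time intervals. The maximum principle proves (15) for all $t$.

Letting $h\to0$ gives $f_s(s_0,\omega,t)\le0$. That is, $v_\rho\le\sinh|s_0|$ on the boundary of the cap. Every unit tangent vector is the outer normal of such a cap, so $|\nabla v|\le\sinh|s_0|$. The volume normalization then gives $|v|\le C$, and Proposition 2 applies.

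## 6. Surfaces, without uniformization

Let $n=2$. Passing to a double cover, we may assume that $M$ is orientable, so $\kappa=4\pi$. In this section $g=e^{-2v}g_0$. It has area $4\pi$, and $w=1/K$ and $L=w^2\Delta_g$.

We use Fontana's sharp Moser–Trudinger inequality [Fo], which is proved without uniformization. It implies that on any closed surface,
$$\log\int e^{2\phi}dA\le\frac1{4\pi}\int|\nabla\phi|^2dA+2\bar\phi+C,$$
where $\bar\phi$ is the mean of $\phi$. By (5),
$$F(u-\phi)-F(u)=\frac1{8\pi}\|\nabla\phi\|_{L^2}^2+\int\phi\,d\nu_u-\frac12\log\int e^{2\phi}d\mu_u.\tag{16}$$
Take $u=0$ and apply Fontana's inequality to the metric $K_0g_0$. This shows that $F$ is bounded below on all of $C^\infty(M)$.

**Step 1: long-time existence** (compare [GS1]). On a finite time interval, (8) and (9) give $v\le C$ and $w\ge c$. The inequality
$$\int v\,d\nu_0-\frac1{8\pi}\|\nabla v\|_{L^2}^2=E(v)\ge E(v(0))$$
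then bounds $v$ in $H^1$. By Moser–Trudinger, $\Delta v=e^{-2v}/w-K_0$ is bounded in $L^2$. So $v$ is bounded on the interval, and Proposition 2 gives $t_*=\infty$.

Since $F$ is bounded below and $R$ is nonincreasing, we have $\int_0^\infty R\,dt<\infty$ and $R\to0$.

**Step 2: a bound for the curvature potential.** Along the flow, the left side of (16) is at least $\inf F-F(u_0)$. Apply this to $\pm\phi$, where $\int\phi\,d\nu=0$ and $\|\nabla\phi\|_{L^2}=1$. We obtain $\int\phi^2d\mu\le C$. Hence the first nonzero Laplace eigenvalue of $g(t)$ is at least $c$.

As $K>0$, Cheng's estimate $\lambda_1\le C/\operatorname{diam}^2$ bounds the diameter. Bishop–Gromov comparison gives $cr^2\le\operatorname{Area}B_g(x,r)\le\pi r^2$ for $r\le1$. The Li–Yau heat kernel bound and the eigenvalue bound then show that the mean-zero Green function of $-\Delta_g$ satisfies
$$-C\le G(x,y)\le C(1+|\log d_g(x,y)|),\qquad\int e^{c|G(x,\cdot)|}dA_g\le C.\tag{17}$$

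Next, (4) and (9) give
$$\frac d{dt}\int\log K\,d\nu=2R-\frac1{4\pi}\int\frac{|\nabla w|_g^2}{w}\,dA_g\le2R.$$
Hence $\int K\log K\,dA_g\le C$.

Define $f$ by $\Delta_gf=K-1$ and $\int f\,d\mu=0$. Green's formula, (17), and the inequality $xy\le e^x+y\log y$ show that $|f|\le C$.

**Step 3: curvature bounds.** Put $\zeta=f_t-v_t$. Differentiating $\Delta(f-v)=K_0-e^{-2v}$ and the normalization of $f$ gives
$$\Delta_g\zeta=2v_t,\qquad\int\zeta\,d\mu=2\int fv_t\,d\mu.$$
We have $\int v_t\,d\mu=0$. Since $(v_t)_+\le R+(1-w)_+$ and $d\mu=w\,d\nu$, we also have
$$\|(v_t)_+\|_{L^2(\mu)}\le R+\sqrt R\to0.$$
Choose $C$ with $G+C\ge0$. Then
$$\zeta(x)=\int\zeta\,d\mu-2\int(G(x,\cdot)+C)\,v_t\,dA_g\ge-C'\|(v_t)_+\|_{L^2(\mu)}.$$
Therefore, for all $t$ beyond some $t_0$,
$$(\partial_t-L)f=(w-1)^2+R+\zeta\ge(w-1)^2-\tfrac12.\tag{18}$$

Fix $B>32(1+R(0))$. By (9) and (18), $(\partial_t-L)(\log w+Bf)>0$ wherever $w\le\frac14$. The minimum principle gives $w\ge c$.

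For the upper bound, choose a constant $C$ with $z=f+C\ge1$. At a space-time maximum of $w/z$ after time $t_0$, we have $2wz\ge(w-1)^2-\frac12$. So $w\le C$ there, and hence everywhere. We have shown that $c\le K\le C$.

Klingenberg's theorem now bounds the injectivity radius below. So at each time there are isothermal charts of uniform size with uniformly bounded conformal factor. Since $|v_t|\le C$, these bounds persist for a unit of time. The interior estimates used in Proposition 2 apply in these charts and bound all covariant derivatives of $K$. As $R\to0$, interpolation gives $w\to1$ in $C^l(g(t))$ for every $l$.

**Step 4: exponential decay.** Following the idea of Hamilton [Ham], we study a trace-free Hessian. In this step all geometric operations refer to the metric $h=Kg$. We have
$$\Box=\Delta,\qquad h_t=-(\Delta w)h,\qquad K_h=1+\tfrac12\Delta\log w\to1.$$
Let $P=\nabla^2w-\frac12(\Delta w)h$. After pulling back by the flow of $\nabla w$, the equations become
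$$h_t=2P,\qquad w_t=wY,\qquad Y=\Delta w+\frac{|\nabla w|^2}w+2(w-1-R).$$
The area form $dA_h$ is now constant in time. Since $\int w\,dA_h=4\pi$, we get $\int wY\,dA_h=0$.

The identity $\operatorname{div}P=\frac12d\Delta w+K_h\,dw$ and the formula for $K_h$ give
$$dY=2\operatorname{div}P+2w^{-1}P(\nabla w,\cdot).$$
By the Poincaré inequality, $\|Y\|_{H^1}\le C\|P\|_{H^1}$.

Writing $*$ for contractions, we have
$$\partial_t|P|^2=2\langle P,\nabla^2(wY)\rangle+P*\nabla P*\nabla w+P*P*\nabla^2w.$$
Integrate by parts and use $w\to1$ in $C^2$:
$$\frac d{dt}\int|P|^2=-4\int|\operatorname{div}P|^2+o(1)\|P\|_{H^1}^2.$$
Trace-free symmetric tensors on a closed surface satisfy
$$2\int|\operatorname{div}P|^2=\int|\nabla P|^2+2\int K_h|P|^2.$$
Hence $\frac d{dt}\int|P|^2\le-\|P\|_{H^1}^2$ for large $t$. It follows that $\int_t^\infty\|P\|_{H^1}^2\le Ce^{-t}$.

Since $R=\frac1{4\pi}\int w^2dA_h-1$, we have $|R'|\le C\|Y\|_{L^2}\le C\|P\|_{H^1}$. Summing over unit time intervals and using $R\to0$ gives $R\le Ce^{-t/2}$. By interpolation, $\sup|v_t|=\sup|1+R-w|$ decays exponentially. Thus $v$ is uniformly bounded, and Proposition 2 applies.

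## 7. Proof of the Theorem

In every case, the solution is now global and $\{u(t)\}$ is precompact in $\mathcal C$. So $F$ is bounded along the flow, $R\to0$, and every limit point as $t\to\infty$ is stationary.

We use two facts about the conformal class of $\mathbb S^n$. Both are classical for $n=2$.

- Every admissible metric of constant $\sigma$ is, up to scale, a conformal pullback of the round metric [Vi].
- For every metric $g$ in the class and every conformal vector field $X$, the Kazdan–Warner identity $\int X(\sigma)\,dV_g=0$ holds [Han]. Equivalently, $\int(w-1)\operatorname{div}_gX\,d\nu=0$.

### Convergence

We claim that $Q(w)\ge cR$ for large $t$. If not, there are $t_j\to\infty$ with $R(t_j)>0$ such that $u(t_j)\to u_*$ and the functions $\phi_j=(w-1)/\sqrt R$ at time $t_j$ satisfy
$$\int\phi_j\,d\nu=0,\qquad\int\phi_j^2\,d\nu=1,\qquad Q(\phi_j)\to0.$$
They are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a nonzero function $\phi$ of mean zero. By lower semicontinuity and (6), $Q(\phi)=0$ for the metric $g_*=e^{-2u_*}g_0$. Hence $\phi$ is smooth and $-\Box_{g_*}\phi=n\phi$.

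By the equality case of (6), $M$ is conformal to $\mathbb S^n$, and so $g_*$ is round. For a round metric, $\Box$ is the Laplacian of the unit sphere. Thus $\phi$ is a first spherical harmonic, and $\phi=\operatorname{div}_{g_*}X$ for a conformal vector field $X$. Divide the Kazdan–Warner identity at time $t_j$ by $\sqrt{R(t_j)}$ and pass to the limit. This gives $\int\phi^2d\nu=0$, a contradiction.

Consequently $R'\le-2cR$ for large $t$. Interpolation with the uniform derivative bounds gives $\|u_t\|_{C^l}\le C_lR^{1/4}$. So $u(t)$ converges to a stationary $u_\infty\in\mathcal C$. Moreover, there is $\gamma>0$ such that $z=u-u_\infty$ is $O(e^{-\gamma t})$ in every $C^l$.

### Minimality and uniqueness

Every flow line decreases $F$ and converges to a stationary point. So it suffices to show that $F$ is constant on the set of stationary points. For surfaces and locally conformally flat manifolds, we now know that $M$ is conformal to $\mathbb S^n$ or $\mathbb{RP}^n$. By the classification above, the stationary points form a connected manifold, and $dF$ vanishes along it.

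Suppose that $n=4$ and $M$ is not conformal to $\mathbb S^4$. Join two stationary points by a segment $u^s$, $0\le s\le1$, and add constants so that $E(u^s)=0$. Run the flow from each $u^s$. By §§3–4, the union of these orbits is precompact in $\mathcal C$. Strictness of (6) and compactness give $Q(\phi)\ge c\operatorname{Var}_\nu(\phi)$ on this set, for all $\phi$.

Take $\phi=\partial_su^s(t)$. Since $E$ is conserved, $\int\phi\,d\nu=0$. By (7), $\|\phi\|_{L^2}\to0$ as $t\to\infty$, uniformly in $s$. The endpoints do not move, so $u^1-u^0=\int_0^1\phi\,ds$ must vanish. Thus stationary points are unique up to adding constants. This completes the proof of (a).

### The expansion

At $u_\infty$ we have $w=1$ and $\mu=\nu$. By (4),
$$z_t=-\mathcal Az+N(z),\qquad\mathcal A\phi=-\Box_{g_\infty}\phi-n\Big(\phi-\int\phi\,d\mu\Big).$$
Here $N$ is smooth and vanishes to second order at $0$, so $\|N(z)\|_{C^l}\le C_l\|z\|_{C^{l+2}}^2$ for small $z$. The operator $\mathcal A$ is self-adjoint with discrete spectrum. It is nonnegative by (6), and its least positive eigenvalue is $\lambda$.

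Suppose $z=O(e^{-\gamma t})$ in every $C^l$, and let $\beta\in(0,2\gamma)$ lie outside the spectrum. Apply Duhamel's formula in Sobolev spaces. Integrate from infinity on the eigenspaces below $\beta$, and from the initial time on their complement. This gives
$$z=\sum_{0<\lambda_j<\beta}e^{-\lambda_jt}\psi_j+O(e^{-\beta t}),\qquad\mathcal A\psi_j=\lambda_j\psi_j,$$
in every $C^l$. There is no term from $\ker\mathcal A$, because $z\to0$.

If $\beta<\lambda$, the sum is empty and the decay rate improves to $\beta$. After finitely many such steps we have $\gamma>\lambda/2$. Choosing $\beta$ slightly larger than $\lambda$ then gives the expansion in (b).

### Optimality

Fix $\psi\ne0$ with $\mathcal A\psi=\lambda\psi$. Choose $\beta\in(\lambda,2\lambda)$ with no eigenvalue in $(\lambda,\beta]$. Let $\Pi$ be the spectral projection onto the eigenvalues at most $\lambda$, and define
$$\mathcal Gh(t)=\int_{t_0}^te^{-(t-s)\mathcal A}(1-\Pi)h(s)\,ds-\int_t^\infty e^{-(t-s)\mathcal A}\Pi h(s)\,ds.$$
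This is a right inverse of $\partial_t+\mathcal A$ on $M\times[t_0,\infty)$. By the spectral theorem and Schauder estimates, it maps $e^{-\beta t}C^{\delta,\delta/2}$ to $e^{-\beta t}C^{2+\delta,1+\delta/2}$, with norm independent of $t_0$.

On the unit ball of the latter space, the map $y\mapsto\mathcal GN(e^{-\lambda t}\psi+y)$ has size $O(e^{-(2\lambda-\beta)t_0})$ and Lipschitz constant $O(e^{-\lambda t_0})$. For large $t_0$ it therefore has a fixed point $y$. The function $u_\infty+e^{-\lambda t}\psi+y$ is an admissible solution of (1), smooth for $t>t_0$. After a time translation, its leading coefficient is a nonzero multiple of $\psi$.

Finally, for a round metric the eigenvalues of $-\Box$ are $j(j+n-1)$. The least one greater than $n$ is $2n+2$, so $\lambda=n+2$. ∎

## References

- **[BV]** S. Brendle, J. Viaclovsky, *A variational characterization for $\sigma_{n/2}$*, Calc. Var. PDE 20 (2004).
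- **[CGY1]** S.-Y. A. Chang, M. Gursky, P. Yang, *An equation of Monge–Ampère type in conformal geometry, and four-manifolds of positive Ricci curvature*, Ann. of Math. 155 (2002).
- **[CGY2]** S.-Y. A. Chang, M. Gursky, P. Yang, *An a priori estimate for a fully nonlinear equation on four-manifolds*, J. Anal. Math. 87 (2002).
- **[Ch]** S.-Y. S. Chen, *Local estimates for some fully nonlinear elliptic equations*, Int. Math. Res. Not. (2005).
- **[CDL]** J. Chu, T. Darvas, Y. Liu, *The inverse Monge–Ampère flow on klt Fano varieties*, arXiv:2610.36414.
- **[CHT]** T. Collins, T. Hisamoto, R. Takahashi, *The inverse Monge–Ampère flow and applications to Kähler–Einstein metrics*, J. Differential Geom. 120 (2022).
- **[Fo]** L. Fontana, *Sharp borderline Sobolev inequalities on compact Riemannian manifolds*, Comment. Math. Helv. 68 (1993).
- **[GVW]** P. Guan, J. Viaclovsky, G. Wang, *Some properties of the Schouten tensor and applications to conformal geometry*, Trans. Amer. Math. Soc. 355 (2003).
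- **[Gu]** M. Gursky, *The principal eigenvalue of a conformally invariant differential operator, with an application to semilinear elliptic PDE*, Comm. Math. Phys. 207 (1999).
- **[GS1]** M. Gursky, J. Streets, *A formal Riemannian structure on conformal classes and the inverse Gauss curvature flow*, arXiv:1507.04781.
- **[GS2]** M. Gursky, J. Streets, *A formal Riemannian structure on conformal classes and uniqueness for the $\sigma_2$-Yamabe problem*, Geom. Topol. 22 (2018).
- **[GS3]** M. Gursky, J. Streets, *Variational structure of the $v_{n/2}$-Yamabe problem*, arXiv:1611.00322.
- **[Ham]** R. Hamilton, *The Ricci flow on surfaces*, Contemp. Math. 71 (1988).
- **[Han]** Z.-C. Han, *A Kazdan–Warner type identity for the $\sigma_k$ curvature*, C. R. Math. Acad. Sci. Paris 342 (2006).
- **[He]** W. He, *The Gursky–Streets equations*, arXiv:1707.04689.
- **[Kl]** N. Klemyatin, *A priori estimates for parabolic Monge–Ampère equations on Fano manifolds*, arXiv:2612.05726.
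- **[Vi]** J. Viaclovsky, *Conformal geometry, contact geometry, and the calculus of variations*, Duke Math. J. 101 (2000).
- **[Ya]** Y. Yao, *Smooth convergence of the inverse Monge–Ampère flow on Fano manifolds*, arXiv:2612.03687.
- **[Ye]** R. Ye, *Global existence and convergence of Yamabe flow*, J. Differential Geom. 39 (1994).
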